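\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Big Powers Subgroups of the Group of Formal Power Series]
{A Short Proof of Brudnyi's Theorem on Big Powers Subgroups of the Group of
Formal Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brudnyi's theorem that transfinite sequences of
centralizer extensions and of certain amalgams preserve the class of big powers
groups embeddable in the group $G[[r]]$ of complex formal power series under
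composition. The proof uses no combination theorems for the big powers
condition.
\end{abstract}

\maketitle

\section{Main Result}

Let $G[[r]]$ denote the group of complex formal series
$r+c_1r^2+c_2r^3+\cdots$, with composition as the product. Brudnyi \cite{Br}
proved a general embedding theorem for this group, which implies that it
contains all finitely generated fully residually free groups. Independently,
Cantat, Cerveau, Guirardel and Souto \cite{CCGS}, building on \cite{BGSS},
embedded surface groups in the group of germs of analytic diffeomorphisms. In
this paper we give a simpler proof of Brudnyi's theorem in its full generality.

We begin with the definitions needed to state it. Write $[u,v]=uvu^{-1}v^{-1}$,
and $C_G(u)$ for the centralizer of $u$ in a group $G$. A tuple
$(u_1,\dots,u_k)$, $k\ge1$, of nontrivial elements of $G$ is
\emph{commutation-free} if no two consecutive entries commute. It is
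\emph{independent} if $u_1^{n_1}\cdots u_k^{n_k}\ne1$ whenever
$\min_i n_i$ is sufficiently large.

\begin{Def}
A group is a $BP$-group (has the big powers property) if all its
commutation-free tuples are independent.
\end{Def}

Fix an ordinal $\delta$ whose cardinality is at most that of the continuum,
$\mathfrak c$. Consider an increasing chain of groups
$(G_\alpha)_{\alpha\le\delta}$ with
$G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ at limit ordinals, in which every
$G'=G_{\alpha+1}$ arises from $G=G_\alpha$ in one of two ways:
\begin{itemize}
\item[(i)] $G'=G*_CF$, where the second factor is a copy of a nontrivial
subgroup $F\le G$, and either $C=\{1\}$ or $C=C_G(u)=C_F(u)$ with
$1\ne u\in F$;
\item[(ii)] $G'=\langle G,t\mid [c,t]=1,\ c\in C\rangle$, where $C=C_G(u)$ with
$1\ne u\in G$ (an \emph{extension of a centralizer}).
\end{itemize}

\begin{Th}[{\cite[Thm.\,1.2]{Br}}]\label{main}
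The group $G_0$ has the big powers property and embeds in $G[[r]]$ if and only
if the same is true of $G_\delta$.
\end{Th}

The idea is to embed the whole chain in one group $H[S]$, which consists of
polynomial families of elements of a fixed $BP$-group $H$. This group is $BP$
simply because a nonzero polynomial cannot vanish on a lattice. Free products,
amalgams and extensions of centralizers are then handled by a single
computation.

\begin{Ex}
By \cite{KM1}, every finitely generated fully residually free group is a
subgroup of a group obtained from the free group of rank two by finitely many
steps (ii). So Theorem \ref{main} and Lemma \ref{free} below embed it in
$G[[r]]$, as in \cite{Br}.
\end{Ex}

The same proof gives the version for the subgroup $G_\RR[[r]]$ of real series.

\begin{Th}[{\cite[Thm.\,1.5]{Br}}]\label{real}
If $|G_0|<\mathfrak c$, then Theorem \ref{main} holds with $G_\RR[[r]]$ in place
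of $G[[r]]$.
\end{Th}

\begin{Rem}
(1) From \cite{Br} we keep the transfinite induction and the device of raising
a series to a transcendental power and then specializing the exponent to
integers; flows play a similar role in \cite{CCGS}. Polynomial exponents and
big powers arguments go back to Lyndon \cite{L} and Baumslag \cite{Ba}; see also
\cite{BMR}. Lemma \ref{bp} is an instance of the known observation that a group
discriminated by a $BP$-group is $BP$ (see \cite[\S2.5]{KM2}). Finding free
products inside extensions of centralizers is also a familiar technique (see,
e.g., \cite{KMac}).

\smallskip\noindent
(2) The proof in \cite{Br} uses the Lie algebra of $G[[r]]$, three separate
injectivity arguments, and four results of \cite{KMS} (Propositions 1 and 5,
Theorem 4 and Corollary 6), which supply the separation condition and the
preservation of the $BP$ property under (i) and (ii). We need neither the Lie
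algebra nor \cite{KMS}. Also, for $C=\{1\}$ the separation condition is applied
in \cite[Lemma\,3.5]{Br} to words involving a series outside the given
$BP$-group, and these words are not shown to lie in a $BP$-group. Our choice of
the conjugating series avoids this difficulty.
\end{Rem}

\section{Auxiliary Results}

Throughout, $A$ is an integral domain containing $\Q$, and $G_A[[r]]$ is the
group $r+r^2A[[r]]$ under composition. Its identity element, the series $r$, is
denoted by $1$. Ring homomorphisms, applied to coefficients, induce
homomorphisms of these groups. Recall that a polynomial over $A$ in $m$
variables which vanishes on $(N\Z)^m$ for some integer $N\ge1$ is zero.

\subsection{}\label{powers}
We start with standard facts about powers and commutators (cf.\ \cite{J} and
\cite[\S2.2]{Br}). For $u\in G_A[[r]]$, the $A$-linear operator
$\Delta f=f\circ u-f$ maps $r^jA[[r]]$ into $r^{j+1}A[[r]]$. Hence we may define
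\begin{equation}\label{power}
u^x:=\sum_{j\ge0}\binom{x}{j}\Delta^j(r)\in G_A[[r]],\qquad x\in A,
\end{equation}
and each coefficient of $u^x$ is a polynomial in $x$. For $x=n\in\Z$ the sum is
$(\mathrm{id}+\Delta)^n(r)$, the usual power $u^n$. The identities
\[
u^{x+y}=u^xu^y,\qquad gu^xg^{-1}=(gug^{-1})^x
\]
hold for integers $x,y$, and therefore for all $x,y\in A$. If
$u=r+ar^{p+1}+\cdots$ with $a\ne0$, then $u^x=r+xar^{p+1}+\cdots$. Thus for
$u\ne1$ the homomorphism $x\mapsto u^x$ is injective. In particular,
$G_A[[r]]$ is torsion-free.

\begin{Lm}\label{comm}
Let $Z$ be the centralizer in $G_A[[r]]$ of an element $u\ne1$.
\begin{itemize}
\item[(a)] $Z$ is abelian.
\item[(b)] If $g\in G_A[[r]]\setminus Z$ and $m,n$ are nonzero integers, then
$[u^m,gu^ng^{-1}]\ne1$.
\end{itemize}
\end{Lm}

\begin{proof}
For $v=r+ar^{p+1}+\cdots$ with $a\ne0$ put $d(v)=p$. If also
$w=r+br^{q+1}+\cdots$ with $b\ne0$, then Taylor's formula gives
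\[
v\circ w-w\circ v=(p-q)ab\,r^{p+q+1}+O(r^{p+q+2}).
\]
So $d(v)=d(w)$ if $v$ and $w$ commute, and $d([v,w])\ge d(v)+d(w)$ if they do
not. Consequently, \emph{if $v\in Z$ and $[w,v]\in Z$, then $[w,v]=1$}, since
otherwise $d(u)=d([w,v])>d(v)=d(u)$. This proves (a).

By (a), commutation is transitive on nontrivial elements. Hence, if $u^m$
commutes with $gu^ng^{-1}$, then $u$ commutes with $gug^{-1}$. Then
$[g,u]\in Z$, so $[g,u]=1$. This proves (b).
\end{proof}

\subsection{}
Let $S$ be a set of variables and $A[S]$ the polynomial ring. Each map
$\nu:S\to\Z$ defines an evaluation homomorphism $G_{A[S]}[[r]]\to G_A[[r]]$,
$f\mapsto f_\nu$. For $H\le G_A[[r]]$ put
\[
H[S]:=\bigl\{f\in G_{A[S]}[[r]]\ :\ \text{for some integer }N\ge1,\
f_\nu\in H\text{ for all }\nu:S\to N\Z\bigr\}.
\]
Finitely many elements of $H[S]$ admit a common $N$, so $H[S]$ is a group.
Clearly $H=H[\emptyset]$, and $H[S]\le H[S']$ for $S\subset S'$. Let $\Q S$ be
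the space of linear forms in $S$ with rational coefficients. Then
\begin{equation}\label{closed}
u\in H[S],\quad \ell\in\Q S\quad\Longrightarrow\quad u^\ell\in H[S].
\end{equation}
Indeed, $(u^\ell)_\nu=(u_\nu)^{\ell(\nu)}$ by \eqref{power}, and $\ell(\nu)$ is
an integer once $N$ is divisible by the denominators in $\ell$.

\begin{Lm}\label{bp}
If $H$ is a $BP$-group, then so is $H[S]$.
\end{Lm}

\begin{proof}
Let $(u_1,\dots,u_k)$ be a commutation-free tuple in $H[S]$, and take a common
$N$ for its entries. Choose a nonzero coefficient in each of the series $u_i-r$
and $[u_i,u_{i+1}]-r$. The product of these coefficients is a nonzero
polynomial, so it is nonzero at some $\nu:S\to N\Z$. Evaluation at $\nu$ takes
our tuple to a commutation-free, hence independent, tuple in $H$. A tuple with
an independent homomorphic image is itself independent.
\end{proof}

\subsection{}
The next lemma is needed only when $G_0$ is abelian. Both of its assertions are
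well known (see \cite[\S\S3.2, 3.3]{CCGS} and the references there), and we
include proofs for completeness. The first is an analytic variant of ping-pong
with interlaced fixed points (cf.\ \cite{Be}). The second is the usual proof of
Baumslag's lemma, written with matrices.

\begin{Lm}\label{free}
The free group of rank two embeds in $G_\RR[[r]]$ and is a $BP$-group.
\end{Lm}

\begin{proof}
Consider the vector fields $r^2\sin r\,\frac{d}{dr}$ and
$r^2\cos r\,\frac{d}{dr}$ on $\RR$. Their nonconstant trajectories are monotone
and trapped between consecutive zeros. So their time-one maps $a$ and $b$ are
analytic diffeomorphisms of $\RR$, all powers of which move points by less than
$\pi$. Both fix $0$ with derivative $1$. By analyticity, Taylor expansion at $0$
embeds $\langle a,b\rangle$ in $G_\RR[[r]]$.

Put $U=\{|\sin r|<|\cos r|\}$ and $V=\{|\cos r|<|\sin r|\}$. Let $\xi\in V$,
$\xi>\pi$, and let $I\subset(2,\infty)$ be the closure of the component of $V$
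containing $\xi$. It is the middle half of an interval between consecutive zeros
of the first field, and the rest of that interval lies in $U$. The length of $I$
is $\pi/2$ and the speed on $I$ exceeds $2$, so $a^n(\xi)\in U$ for all integers
$n\ne0$. In the same way, $b^n(\xi)\in V$ if $\xi\in U$, $\xi>\pi$ and $n\ne0$.
Every nontrivial reduced word in $a,b$ is conjugate to an alternating word
$a^{n_1}b^{n_2}\cdots a^{n_k}$ with $k$ odd and all $n_i\ne0$. This word maps
$V\cap(k\pi,\infty)$ into $U$, so it is not the identity. Thus
$\langle a,b\rangle$ is free of rank two.

For the second assertion, realize the free group as a Schottky subgroup of
$SL_2(\RR)$, so that all its nontrivial elements have $|\mathrm{tr}|>2$. Let
$(u_1,\dots,u_k)$ be commutation-free and let $\lambda_i$ be the eigenvalue of
$u_i$ with $|\lambda_i|>1$. As $n\to\infty$, the matrices $\lambda_i^{-n}u_i^n$
tend to a projection $P_i$ whose image and kernel are the eigenlines of $u_i$.
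The matrices $u_i$ and $u_{i+1}$ share no eigenline, for otherwise their
commutator would have trace $2$. Hence $P_1\cdots P_k\ne0$, and
$\|u_1^{n_1}\cdots u_k^{n_k}\|\to\infty$ as $\min_i n_i\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
We first treat one step of the chain.

\begin{Prop}\label{step}
Let $H\le G_A[[r]]$ be a nonabelian $BP$-group, let $G\le H[S]$, and let $G'$
arise from $G$ by {\rm(i)} or {\rm(ii)}. If $x,y$ are two variables not in $S$,
then the inclusion of $G$ extends to an embedding
$\varphi:G'\to H[S\cup\{x,y\}]$.
\end{Prop}

\begin{proof}
There is a nontrivial $u\in H[S\cup\{x\}]$ such that
\begin{equation}\label{cent}
C=\{g\in G:[g,u]=1\}.
\end{equation}
If $C\ne\{1\}$, such an element is given in (i) or (ii). If $C=\{1\}$, choose
noncommuting $a,b\in H$ and put $u=a^xb$. Setting $x=0$ and $x=1$, we see that
$u\ne1$ and that any $g\in G$ commuting with $u$ commutes with $b$ and $ab$. The
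centralizer of such a $g$ is nonabelian, so $g=1$ by Lemma \ref{comm}(a).

The series $u^y$ commutes with $C$ and lies in $H[S\cup\{x,y\}]$ by
\eqref{closed}. Hence the inclusion of $G$ extends to a homomorphism $\varphi$
given by
\[
\varphi(f)=u^yfu^{-y}\ \text{ on the second factor in case (i)},\qquad
\varphi(t)=u^y\ \text{ in case (ii)}.
\]

Let $w\in G'\setminus G$. We must show that $\varphi(w)\ne1$. Write
$w=g_0z_1g_1\cdots z_lg_l$ with $l\ge1$ as small as possible, where $g_i\in G$
and the $z_i$ lie in the second factor in case (i) and in $\langle t\rangle$ in
case (ii). By minimality no $z_i$ lies in $C$. Nor does any $g_i$ with $0<i<l$,
since otherwise $z_i$ and $z_{i+1}$ could be merged. So in both cases
\[
\varphi(w)=h_0u^{m_1y}h_1\cdots u^{m_ky}h_k,
\]
where $k\ge1$, the $m_i$ are nonzero integers, all $h_i\in G$, and
$h_1,\dots,h_{k-1}\notin C$. Put
\[
v_i=(h_0\cdots h_{i-1})\,u^{m_i}\,(h_0\cdots h_{i-1})^{-1}\in H[S\cup\{x\}],
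\qquad 1\le i\le k.
\]
These elements are nontrivial, and the pair $(v_i,v_{i+1})$ is conjugate to
$(u^{m_i},h_iu^{m_{i+1}}h_i^{-1})$. The tuple $(v_1,\dots,v_k)$ is therefore
commutation-free by \eqref{cent} and Lemma \ref{comm}(b), and so it is
independent by Lemma \ref{bp}. If $\varphi(w)=1$, then setting $y=n$ gives
\[
v_1^n\cdots v_k^n\,h_0\cdots h_k=1\qquad\text{for all }n\in\Z.
\]
Taking $n=0$ we get $h_0\cdots h_k=1$. Thus $v_1^n\cdots v_k^n=1$ for all $n$,
contrary to independence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Both properties pass from $G_\delta$ to its subgroup $G_0$. For the other
direction, let $G_0\le G[[r]]$ be a $BP$-group.

We choose a nonabelian $BP$-group $H\le G[[r]]$, a set $S_0$ of at most
$\mathfrak c$ variables, and an embedding $\varphi_0:G_0\to H[S_0]$ as follows.
If $G_0$ is nonabelian, take $H=G_0$, $S_0=\emptyset$ and
$\varphi_0=\mathrm{id}$. If $G_0$ is abelian, let $H$ be the free group of Lemma
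\ref{free} and let $S_0$ be a basis of $G_0\otimes\Q$, regarded as a set of
variables. Being torsion-free, $G_0$ embeds in $\Q S_0$. By Section \ref{powers}
and \eqref{closed}, the map $\ell\mapsto a^\ell$ embeds $\Q S_0$ in $H[S_0]$ for
any nontrivial $a\in H$.

Now take new variables $x_\beta,y_\beta$ for $\beta<\delta$ and put
$S_\alpha=S_0\cup\{x_\beta,y_\beta:\beta<\alpha\}$. By transfinite recursion we
obtain embeddings $\varphi_\alpha:G_\alpha\to H[S_\alpha]$, $\alpha\le\delta$,
each extending the preceding ones: apply Proposition \ref{step} to
$\varphi_\alpha(G_\alpha)$ to get $\varphi_{\alpha+1}$, and take unions at limit
ordinals. Thus
\[
G_\delta\hookrightarrow H[S_\delta]\le G_{\Co[S_\delta]}[[r]],
\]
and $G_\delta$ is a $BP$-group by Lemma \ref{bp}.

Finally, $|S_\delta|\le\mathfrak c$, so the algebraic closure of the field
$\Co(S_\delta)$ has cardinality $\mathfrak c$. By Steinitz's theorem, every
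algebraically closed field of characteristic zero and cardinality $\mathfrak c$
is isomorphic to $\Co$. Hence the ring $\Co[S_\delta]$ embeds in $\Co$, and
$G_{\Co[S_\delta]}[[r]]$ embeds in $G[[r]]$. \qed

\section{Proof of Theorem \ref{real}}

Again only one direction needs proof. Let $G_0\le G_\RR[[r]]$ be a $BP$-group
with $|G_0|<\mathfrak c$. The group $H$ chosen in Section \ref{end} consists of
fewer than $\mathfrak c$ real series, so their coefficients generate a field
$K\subset\RR$ with $|K|<\mathfrak c$. The same recursion with $A=K$ embeds
$G_\delta$ in the $BP$-group $H[S_\delta]\le G_{K[S_\delta]}[[r]]$. Since $\RR$
has transcendence degree $\mathfrak c$ over $K$, the ring $K[S_\delta]$ embeds
in $\RR$. Hence $G_\delta$ embeds in $G_\RR[[r]]$. \qed

\end{document}
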